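\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Implications between sharp inequalities]{Sharp log-Sobolev and Gagliardo--Nirenberg inequalities: characterization of the implications and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on an arbitrary metric measure space the $L^p$-log-Sobolev inequality with the sharp Euclidean constant implies, for every $q\geq p$, the $L^q$-log-Sobolev inequality, the Del Pino--Dolbeault inequalities in the fast diffusion range and the $L^q$-Sobolev inequality, each with its sharp Euclidean constant. No curvature, doubling or isoperimetric assumption is made. More generally, we give a necessary and sufficient condition for one member of the two-parameter Del Pino--Dolbeault family to imply another without loss in the constant. One case is left out, namely two fast diffusion inequalities with increasing gradient exponents, where we obtain only a necessary condition. We give applications to cones with arbitrary homogeneous weights and to minimal submanifolds.
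\end{abstract}
\maketitle

\section{Introduction}

Let $p>1$ and $p'=p/(p-1)$. By the work of Del Pino and Dolbeault \cite{DPD2} and Gentil \cite{Gentil}, every $u\in W^{1,p}(\R^N)$ with $\|u\|_p=1$ satisfies the $L^p$-log-Sobolev inequality
\begin{equation}\label{LS}
\int |u|^p\log|u|^p\leq \frac Np\log\left(\theta^{-p/N}\mathcal L_{p,N}\int|\nabla u|^p\right)
\end{equation}
with $\theta=1$ and the sharp constant
$$\mathcal L_{p,N}=\frac pN\left(\frac{p-1}{e}\right)^{p-1}\left(\omega_N\Gamma\left(\frac N{p'}+1\right)\right)^{-p/N},\qquad \omega_N=\frac{\pi^{N/2}}{\Gamma(N/2+1)}.$$
Balogh, Don and Krist\'aly \cite{BDK} proved \eqref{LS} on a convex cone $E\subseteq\R^n$ with a log-concave weight $\omega$, homogeneous of degree $\tau$. There $N=n+\tau$, and the optimal $\theta$ is $\omega_N^{-1}\int_{E\cap\{|x|<1\}}\omega$. On a ${\sf CD}(0,N)$ space the optimal $\theta$ is the asymptotic volume ratio \cite{BKT}.

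In these examples one number $\theta$ serves for every $p$, and also for the Sobolev and Gagliardo--Nirenberg inequalities; see \cite{BK-AVR,NV}. This is usually explained by a sharp isoperimetric inequality, from which symmetrization gives all the rest. Without isoperimetry the inequalities with a given $p<N$ remain equivalent, by a theorem of Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS}, but the truncation argument behind that theorem loses constants.

This paper asks which implications survive with the sharp constants. We first show that a single log-Sobolev inequality already forces all the others with larger $p$, and the sharp Sobolev inequalities as well. We then show that the implications we find are, apart from one undecided case, the only ones.

We need some notation. Fix a real number $N>1$. A metric measure space is a metric space $X$ with a nonzero Borel measure $\mathfrak m$ that is finite on bounded sets. A \emph{test function} is a Lipschitz function $u\geq0$ with bounded support that is not a.e.\ zero, and $|\nabla u|$ is its local Lipschitz constant. A pair $(p,\eps)$ is \emph{admissible} if
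$$p>1,\qquad -1<\eps<\frac1{p-1},\qquad \eps\leq\frac1{N-1}.$$
For such a pair put
$$t=\frac{p}{1-(p-1)\eps},\qquad s=(1+\eps)t,$$
and define the \emph{height} and the \emph{volume} of $u$ by
$$H(u)=\left(\frac{\int u^s\,d\mathfrak m}{\int u^t\,d\mathfrak m}\right)^{\frac1{s-t}},\qquad V(u)=H(u)^{-t}\int u^t\,d\mathfrak m .$$
For $\eps=0$ we take the limit, $\log H(u)=\int u^p\log u\,d\mathfrak m/\int u^p\,d\mathfrak m$. The inequalities we consider are the lower bounds for
$$Q_{p,\eps}(u)=\frac{\|\nabla u\|_p}{H(u)\,V(u)^{\frac1p-\frac1N}} .$$
The value $\eps=0$ gives the log-Sobolev inequality. The value $\eps=1/(N-1)$, allowed when $p<N$, gives the Sobolev inequality. The other values give the Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault \cite{DPD1,DPD2,CENV}, in the porous medium range for $\eps<0$ and in the fast diffusion range for $\eps>0$.

The \emph{model space} is $[0,\infty)$ with the measure $d\mathfrak m_N=N\omega_Nr^{N-1}dr$. Let $\bar Q_{p,\eps}$ be the value of $Q_{p,\eps}$ in the model space at
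$$U_{p,\eps}(r)=\big(1+\eps r^{p'}\big)_+^{-\frac1{\eps t}},\qquad U_{p,0}(r)=e^{-r^{p'}/p}.$$
For integer $N$ this is the sharp constant on $\R^N$. We set
$$\theta_X(p,\eps)=\left(\inf_u\frac{Q_{p,\eps}(u)}{\bar Q_{p,\eps}}\right)^N,$$
the infimum being over all test functions on $X$. Thus $\theta_X(p,\eps)\geq1$ means that the inequality holds on $X$ with its Euclidean constant, and $\theta_X(p,0)$ is the best $\theta$ in \eqref{LS}.

\begin{theorem}\label{thm-mono} $($Monotonicity$)$ Let $X$ be any metric measure space.
\begin{itemize}
\item[(i)] For every $p>1$, the function $\eps\mapsto\theta_X(p,\eps)$ is nondecreasing on the whole admissible range.
\item[(ii)] For every $\eps\in(-1,0]$, the function $p\mapsto\theta_X(p,\eps)$ is nondecreasing on $(1,\infty)$.
\end{itemize}
In particular, suppose that \eqref{LS} holds on $X$ for one $p>1$ and some $\theta>0$. Then $\theta_X(q,\eta)\geq\theta$ for all admissible pairs with $q\geq p$ and $\eta\geq0$. So \eqref{LS} holds with the same $\theta$ for every larger exponent, and
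$$\|u\|_{\frac{Nq}{N-q}}\leq\theta^{-1/N}{\sf AT}(q,N)\,\|\nabla u\|_q\qquad\text{for }p\leq q<N,$$
where ${\sf AT}(q,N)=1/\bar Q_{q,1/(N-1)}$ is the Aubin--Talenti constant.
\end{theorem}

We say that $(p,\eps)$ \emph{implies} $(q,\eta)$ if $\theta_X(p,\eps)\leq\theta_X(q,\eta)$ for every metric measure space $X$. Multiplying $\mathfrak m$ by a constant multiplies $\theta_X$ by that constant. Hence this is the same as saying that the first inequality with its Euclidean constant always yields the second with its Euclidean constant.

\begin{theorem}\label{thm-iff} $($Characterization$)$ Let $(p,\eps)$ and $(q,\eta)$ be admissible, and exclude the case in which $p<q$, $\eps>0$ and $\eta>0$ hold simultaneously. Then
$$(p,\eps)\ \text{ implies }\ (q,\eta)\qquad\text{if and only if}\qquad p\leq q\ \text{ and }\ \eps\leq\eta.$$
In the excluded case the implication can hold only if $\eps/p'\leq\eta/q'$.
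\end{theorem}

We have not been able to decide whether the last condition is sufficient. The excluded case never involves a log-Sobolev inequality, so Theorem \ref{thm-iff} lists all members of the family that imply \eqref{LS} and all members that follow from it. For instance, the sharp Sobolev inequality does not imply the sharp log-Sobolev inequality, although the converse is true.

Theorem \ref{thm-mono} goes against the usual direction of argument. The sharp log-Sobolev inequality is normally obtained from a whole sequence of Gagliardo--Nirenberg inequalities by letting $\eps\to0$. These in turn can be derived from the Sobolev inequality by Bakry's dimension lift, which needs that inequality on products $X\times\R^m$; see \cite[Section 6.10]{BGL}, \cite{Case} and \cite{Nguyen}. The closest earlier transfers of sharp constants that we know are the following. The rearrangement of Kohler-Jobin \cite{KJ}, extended by Brasco \cite{Brasco}, passes from the Saint-Venant inequality to inequalities of Faber--Krahn type with the same $p$. Bakry, Concordet and Ledoux \cite{BCL} derive the optimal heat kernel bound from \eqref{LS} with $p=2$. Xu and Zhu \cite{XZ} use mixtures of Gaussians in their transport proof of the sharp Sobolev inequality on minimal submanifolds for $p\geq2$.

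We briefly describe the proofs. By restricting to functions of a single test function we reach a one-dimensional space in which minimizers exist. For $\eps<0$, part (i) of Theorem \ref{thm-mono} follows by integrating the inequality over truncations of the pressure. For $\eps>0$ we combine the Euler--Lagrange equation of a minimizer with its minimality against translates of its pressure. For part (ii), we show that the derivative of $\log\theta$ in $p$ is bounded below by a difference of relative entropies. Its sign comes from a Moser iteration in which no step loses a constant. Finally, a perturbation of the model space shows that an implication forces the energy density of one extremal to be a mixture of dilates of the other.

We illustrate the results in two settings. In the first, the convexity of the cone and the log-concavity of the weight assumed in \cite{BDK} are both dropped.

\begin{theorem}\label{thm-app}
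{\rm (i)} Let $E\subseteq\R^n$ be an open cone and let $\omega>0$ be a measurable weight on $E$, homogeneous of degree $\tau>1-n$ and integrable on bounded sets. Put $N=n+\tau$. If $e^{-|x|^{p'}/p}$ attains the best constant in the weighted $L^p$-log-Sobolev inequality, then $U_{q,\eta}(|x|)$ attains the best constant in the weighted inequality $(q,\eta)$ for all admissible pairs with $q\geq p$ and $\eta\geq0$.

{\rm (ii)} Let $\Sigma\subset\R^{n+m}$ be a complete minimal submanifold without boundary, of dimension $N=n\geq2$ and any codimension. Then $\theta_\Sigma(q,\eta)=1$ for all admissible pairs with $q\geq2$ and $\eta\geq0$.
\end{theorem}

In part (ii), the case $(q,\eta)=(2,0)$ is due to Brendle \cite{Brendle} and Balogh and Krist\'aly \cite{BK-sub}, and it is our only geometric input. The Sobolev case, and a discrete sequence of values of $\eta$ for $q=2$, were proved in \cite{XZ}.

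Section \ref{sec-prep} treats the model space and the reduction to dimension one. The two parts of Theorem \ref{thm-mono} are proved in Sections \ref{sec-eps} and \ref{sec-p}. Theorem \ref{thm-iff} is proved in Section \ref{sec-nec}, and Theorem \ref{thm-app} in Section \ref{sec-app}.

\section{Preparatory results}\label{sec-prep}

For an admissible pair with $\eps\neq0$ we write
$$a=\frac1\eps,\quad b=\frac{a+1-p}{p},\quad \gamma=\frac pN,\quad D=\frac N{p'},\quad \ell=a-D,\quad \sigma=a+1-N .$$
Then $s=(a+1)/b$, $t=a/b$, $(t-1)p'=s$, and
\begin{equation}\label{algebra}
\ell=b+\frac{\sigma}{p'},\qquad Nb+a\sigma=(a+1)\ell,\qquad \gamma(\ell-\sigma)=1-\gamma .
\end{equation}
If $\eps>0$, then $b,\ell>0$ and $\sigma\geq0$, with $\sigma=0$ only for the Sobolev inequality. If $\eps<0$, we put $k=-a>1$; in this case $b,\ell,\sigma$ are negative. In both cases
\begin{equation}\label{Q-powers}
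Q_{p,\eps}(u)^p=\int|\nabla u|^p\left(\int u^s\right)^{-\gamma\ell}\left(\int u^t\right)^{\gamma\sigma}.
\end{equation}
By dominated convergence, $\bar Q_{p,\eps}$ is continuous on the admissible set, including at $\eps=0$.

The first statement is the transport argument of Cordero-Erausquin, Nazaret and Villani \cite{CENV} in one variable. We include it because we need all $p>1$ and real $N$.

\begin{proposition}\label{prop-model}
Let $\eps\neq0$ and $U=U_{p,\eps}$. Let $f\geq0$ be nonincreasing and locally absolutely continuous on $(0,\infty)$, with $\int f^s=\int U^s$ and $\int f^t=\int U^t$, all integrals being taken with respect to $\mathfrak m_N$. Then $\int|f'|^p\geq\int|U'|^p$. If $\sigma\neq0$, equality holds only for $f=U$.
\end{proposition}

\begin{proof}
Let $R$ be the increasing map on $\{f>0\}$ that sends $f^s\mathfrak m_N$ to $U^s\mathfrak m_N$. It is of class $C^1$, and $U(R)^sJ=f^s$ with $J=R'(R/r)^{N-1}$. Hence $\int U^t=\int f^tJ^{1/(a+1)}$. We claim that
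$$(a+1)J^{\frac1{a+1}}\leq\sigma+R'+(N-1)\frac Rr .$$
For $\eps>0$ this is the weighted AM--GM inequality. For $\eps<0$ we have $a+1<0$, and the claim follows from $(a+1)(J^{1/(a+1)}-1)\leq\log J$ and $\log x\leq x-1$. If $\sigma\neq0$, equality forces $R=r$.

Multiply by $f^t$, integrate, and use $\int f^t=\int U^t$. By Fubini's theorem and H\"older's inequality,
$$N\int U^t\leq\int f^t\Big(R'+(N-1)\frac Rr\Big)=t\int f^{t-1}|f'|R\leq t\,\|f'\|_p\left(\int U^sr^{p'}\right)^{1/p'}.$$
For $f=U$ every step is an equality, because $|U'|^p$ is a multiple of $U^sr^{p'}$.
\end{proof}

The two normalizations can always be arranged by a dilation and a multiplication. So $Q_{p,\eps}(f)\geq\bar Q_{p,\eps}$ for all nonzero nonincreasing $f$ on the model space for which the integrals are finite.

We now pass to dimension one. A \emph{reduced space} $Y$ consists of the following data:
\begin{itemize}
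\item a finite Borel measure $\mu$ on $(0,1]$ with $\mu((v,1])>0$ for all $v<1$, whose absolutely continuous part has density $g$;
\item a Borel set $S\subset(0,1)$ of positive length, on which $\mu$ is absolutely continuous;
\item a Borel function $G:S\to(0,\infty)$ with $Gg\geq c_0$ on $S$, for some $c_0>0$.
\end{itemize}
The test functions on $Y$ are the nonzero functions $u(v)=\int_0^v\varphi$, where $\varphi\geq0$ is integrable and vanishes outside $S$. We put $|\nabla u|=\varphi G$ on $S$ and $|\nabla u|=0$ elsewhere, and define $H,V,Q$ and $\theta_Y$ using the measure $\mu$. If $\Psi$ is $C^1$ and nondecreasing, $\Psi(0)=0$ and $\Psi(u)\not\equiv0$, then $\Psi(u)$ is a test function and $|\nabla\Psi(u)|=\Psi'(u)|\nabla u|$.

The quantity $\log H(u)$ is the average of $\int u^x\log u\,d\mu/\int u^x\,d\mu$ over $x$ between $t$ and $s$. Hence $H\leq\max u$, and $H,V$ are jointly continuous in $(p,\eps)$ and in $u\not\equiv 0$ under uniform convergence. H\"older's inequality gives $V\leq\mu((0,1])$.

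\begin{proposition}\label{prop-reduction}
Let $p\leq q$. If $\theta_Y(p,\eps)\leq\theta_Y(q,\eta)$ for every reduced space $Y$, then $(p,\eps)$ implies $(q,\eta)$.
\end{proposition}

\begin{proof}
Let $u$ be a test function on $X$. After scaling and truncating we may assume that $\max u=\operatorname{ess\,sup}u=1$. Let $\mu$ be the image under $u$ of $\mathfrak m$ restricted to $\{u>0\}$. Let $\mathfrak e_p,\mathfrak e_q$ be the images of $|\nabla u|^p\mathfrak m$ and $|\nabla u|^q\mathfrak m$. Denote the densities of the absolutely continuous parts of these three finite measures by $g,e_p,e_q$, and let $Z\subset[0,1]$ be a Lebesgue null Borel set carrying their singular parts. By H\"older's inequality and Lebesgue differentiation,
$$e_p\leq e_q^{p/q}g^{1-p/q},\qquad e_q\leq{\rm Lip}(u)^q\,g\qquad\text{a.e.}$$

Let $\varphi\geq0$ be bounded, Borel, zero on $Z$ and not a.e.\ zero, and put $\Phi(v)=\int_0^v\varphi$. Choose uniformly bounded continuous functions $\varphi_j\geq0$ converging to $\varphi$ a.e.\ with respect to $dv+\mathfrak e_p$. Their primitives $\Phi_j$ converge uniformly to $\Phi$, and $|\nabla\Phi_j(u)|\leq\varphi_j(u)|\nabla u|$. Testing with $\Phi_j(u)$ gives
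\begin{equation}\label{transfer}
\theta_X(p,\eps)^{1/N}\,\bar Q_{p,\eps}\leq\frac{\big(\int_0^1\varphi^pe_p\big)^{1/p}}{H(\Phi)V(\Phi)^{\frac1p-\frac1N}},
\end{equation}
where $H$ and $V$ refer to $\mu$. By truncation, \eqref{transfer} extends to integrable $\varphi$.

If $\{e_q=0\}$ has positive length, we take for $\varphi$ the indicator function of $\{e_q=0\}\setminus Z$. This gives $\theta_X(p,\eps)=0$, and there is nothing to prove. Otherwise put $G=(e_q/g)^{1/q}$ and $S_j=\{Gg\geq1/j\}\setminus Z$. For large $j$ these data define a reduced space $Y_j$. Since $e_p\leq G^pg$, inequality \eqref{transfer} gives
$$\theta_X(p,\eps)\leq\theta_{Y_j}(p,\eps)\leq\theta_{Y_j}(q,\eta).$$
The primitives of the indicator functions of $S_j$ converge uniformly to the identity, and their $q$-energies are $\int_{S_j}e_q\leq\int_X|\nabla u|^q\,d\mathfrak m$. Hence $\theta_X(p,\eps)\leq(Q_{q,\eta}(u)/\bar Q_{q,\eta})^N$.
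\end{proof}

\begin{proposition}\label{prop-compact}
On a reduced space, the infimum defining $\theta_Y(p,\eps)$ is positive, finite and attained. Moreover, $\theta_Y$ is lower semicontinuous on the admissible set.
\end{proposition}

\begin{proof}
Test functions with bounded gradient exist, so the infimum is finite. Let $(p_j,\eps_j)\to(p,\eps)$ be admissible pairs, and let $u_j$ be test functions with $u_j(1)=1$ and $Q_{p_j,\eps_j}(u_j)$ bounded. Put $I_j=\int|\nabla u_j|^{p_j}d\mu$. For $v<v'$,
\begin{equation}\label{modulus}
u_j(v')-u_j(v)\leq\frac1{c_0}\int_v^{v'}|\nabla u_j|\,g\leq\frac{I_j^{1/p_j}}{c_0}\left(\int_v^{v'}g\right)^{1/p_j'} .
\end{equation}
Applied to the interval $\{u_j>1/2\}$, this gives $\mu(u_j>1/2)\geq cI_j^{-1/(p_j-1)}$. Since $H(u_j)\leq1$, we get $cI_j^{-1/(p_j-1)}\leq V(u_j)\leq\mu((0,1])$ with another $c>0$. Therefore
$$I_j\leq C\,V(u_j)^{1-p_j/N}\leq C'\big(1+I_j^{1/N}\big),$$
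and $I_j$ is bounded.

By \eqref{modulus}, a subsequence of $u_j$ converges uniformly to a function $u$ with $u(1)=1$. We may also assume that $|\nabla u_j|$ converges weakly in $L^r(\mu)$, for every $1<r<p$, to some $\psi\geq0$. Then $\psi$ vanishes outside $S$ and $\|\psi\|_p\leq\liminf I_j^{1/p_j}$. As $1/(Gg)$ is bounded on $S$, the function $u$ is the primitive of $\psi/G$. So $u$ is a test function, and $0<Q_{p,\eps}(u)\leq\liminf Q_{p_j,\eps_j}(u_j)$. All the assertions follow.
\end{proof}

We shall use the following elementary fact twice.

\begin{remark}\label{rem-dini}\rm
Let $F:[x_0,x_1]\to\R$ be lower semicontinuous. Suppose that for each $x\in(x_0,x_1]$ we have $F(y)\leq F(x)+o(x-y)$ as $y\uparrow x$. Then $F(x_0)\leq F(x_1)$. Indeed, for $\kappa>0$ the function $F(x)+\kappa x$ attains its minimum, and it can do so only at $x_0$.
\end{remark}

Finally we introduce the pressure. Let $u$ be a test function with finite $p$-energy on a reduced space, and let $\eps\neq0$. On $\{u>0\}$ put
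$$P=u^{-1/b},\qquad |\nabla P|=|b|^{-1}u^{-1/b-1}|\nabla u|,\qquad T=|\nabla P|^p,$$
and, integrating over this set,
$$K=\int P^{-a-1}T\,d\mu,\qquad M_0=\int P^{-a}d\mu,\qquad M_1=\int P^{-a-1}d\mu .$$
Thus $K=|b|^{-p}\int|\nabla u|^p$, $M_0=\int u^t$ and $M_1=\int u^s$. We write $\E_K,\E_0,\E_1$ for the expectations under the three probability measures proportional to these integrands.

A bar denotes the corresponding object in the model space, with the pressure $\bar P=1+r^{p'}$ if $\eps>0$ and $\bar P=(1-r^{p'})_+$ if $\eps<0$. Note that $\bar T$ is a multiple of $|\bar P-1|$. By \eqref{Q-powers},
\begin{equation}\label{ratio}
\left(\frac{Q_{p,\eps}(u)}{\bar Q_{p,\eps}}\right)^p=\frac K{\bar K}\left(\frac{M_1}{\bar M_1}\right)^{-\gamma\ell}\left(\frac{M_0}{\bar M_0}\right)^{\gamma\sigma}.
\end{equation}
We always multiply a minimizer by a constant so that
\begin{equation}\label{normal}
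\frac{M_1}{M_0}=\frac{\bar M_1}{\bar M_0}=\frac\ell a .
\end{equation}

Let $u$ be a minimizer. Let $\phi$ be such that $u\phi(P)$ is a $C^1$ function of $u\geq0$, vanishing at $0$. Its derivative is $\phi-P\phi'/b$. The function $u+\zeta u\phi(P)$ is a test function for small $|\zeta|$, and differentiating \eqref{Q-powers} at $\zeta=0$ gives
\begin{equation}\label{EL}
N\,\E_K\big[b\phi(P)-P\phi'(P)\big]=(a+1)\ell\,\E_1\phi(P)-a\sigma\,\E_0\phi(P).
\end{equation}

\section{Proof of Theorem \ref{thm-mono}: monotonicity in $\eps$}\label{sec-eps}

By Proposition \ref{prop-reduction} we may work on a reduced space $Y$. The exponent $p$ is fixed in this section.

\subsection{The case $\eps\leq0$}\label{sub-neg}
Let $k>1$ and $0<\nu\leq1$, and put $\theta=\theta_Y(p,-1/k)$. We prove that
\begin{equation}\label{step}
\theta\leq\theta_Y\Big(p,-\frac1{k+\nu}\Big).
\end{equation}
Iterating \eqref{step} gives monotonicity on $(-1,0)$. It extends to $(-1,0]$ because $Q_{p,\eps}(u)/\bar Q_{p,\eps}$ is continuous in $\eps$ for each $u$.

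Take a test function $u$ with finite energy and $u(1)=1$. Let $P,K,M_0,M_1$ refer to $u$ and the pair $(p,-1/(k+\nu))$. For $0\leq x<1$ set
$$\mathcal K(x)=\int(P-x)_+^{k-1}T\,d\mu,\qquad \mathcal M(x)=\int(P-x)_+^k\,d\mu .$$
Then $\mathcal M$ is $C^1$, with $-\mathcal M'(x)=k\int(P-x)_+^{k-1}d\mu>0$. For $x>0$ the function $(P-x)_+^{(k-1+p)/p}$ is a test function, and its pressure for the pair $(p,-1/k)$ is $(P-x)_+$. Put $L=k+D$ and $\beta=\gamma L$. By \eqref{ratio} and \eqref{algebra},
\begin{equation}\label{trunc}
\mathcal K(x)\geq C\theta^\gamma\,\mathcal M(x)^{\beta+1-\gamma}\,|\mathcal M'(x)|^{-\beta},
\end{equation}
where $C$ depends only on $N,p,k$. In the model space \eqref{trunc} is an equality with $\theta=1$, and $\bar{\mathcal M}(x)=\bar{\mathcal M}(0)(1-x)^L$.

Define a new variable $y\in[0,1)$ by $\mathcal M(x)=\mathcal M(0)(1-y)^L$. Write $\dot x=dx/dy$, $w=x/y$ and $c=\mathcal M(0)/\bar{\mathcal M}(0)$. Then \eqref{trunc} reads
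$$\mathcal K(x)\geq\theta^\gamma c^{1-\gamma}\,\bar{\mathcal K}(0)\,(1-y)^L\,\dot x^{\beta}.$$
By Euler's beta integral, $K$, $M_0$ and $M_1$ are fixed multiples of the integrals of $\mathcal K$, $\mathcal M$ and $|\mathcal M'|$ against $x^{\nu-1}dx$. Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be the averages in $y$ with weights $y^{\nu-1}(1-y)^L$ and $y^\nu(1-y)^{L-1}$. Dividing by the model values, we obtain
$$\frac K{\bar K}\geq\theta^\gamma c^{1-\gamma}\big\langle\dot x^{1+\beta}w^{\nu-1}\big\rangle_1,\qquad \frac{M_0}{\bar M_0}=cA_0,\qquad\frac{M_1}{\bar M_1}=cA_1,$$
where
$$A_0=\big\langle\dot xw^{\nu-1}\big\rangle_1=\langle w^\nu\rangle_2,\qquad A_1=\frac{L}{L+\nu}\big\langle w^{\nu-1}\big\rangle_1+\frac{\nu}{L+\nu}\big\langle w^{\nu-1}\big\rangle_2 .$$
The second formula for $A_0$ is an integration by parts. The formula for $A_1$ comes from splitting the weight $y^{\nu-1}(1-y)^{L-1}$ into the two weights above.

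Put $J=\langle w^{\nu-1}\rangle_1$. Since $\nu\leq1$, Jensen's inequality gives $\langle w^{\nu-1}\rangle_2\geq A_0^{(\nu-1)/\nu}$. The AM--GM inequality then gives
$$J^L\leq A_1^{L+\nu}A_0^{1-\nu}.$$
By H\"older's inequality, $A_0^{1+\beta}\leq\langle\dot x^{1+\beta}w^{\nu-1}\rangle_1\,J^\beta$. Combining the two estimates,
$$\big\langle\dot x^{1+\beta}w^{\nu-1}\big\rangle_1\geq A_0^{1+\beta-\gamma(1-\nu)}A_1^{-\gamma(L+\nu)}=A_0^{\gamma(k+\nu+N-1)}A_1^{-\gamma(k+\nu+D)} .$$
Insert this in \eqref{ratio} for the pair $(p,-1/(k+\nu))$. The powers of $A_0$, $A_1$ and $c$ cancel, so the right-hand side of \eqref{ratio} is at least $\theta^\gamma$. This proves \eqref{step}. \hfill$\square$

\subsection{The case $\eps\geq0$}\label{sub-pos}
By Proposition \ref{prop-compact} and Remark \ref{rem-dini}, it is enough to show that for each admissible $\eps=1/a>0$,
\begin{equation}\label{goal-a}
\log\theta_Y(p,1/a')\leq\log\theta_Y(p,1/a)+o(a'-a)\qquad\text{as }a'\downarrow a .
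\end{equation}
Let $u$ be a minimizer for $(p,\eps)$ satisfying \eqref{normal}. Its pressure $P$ is bounded below by a positive constant.

\smallskip
\emph{Step 1: an equation and an inequality.} For $c\geq0$ put
$$f_K(c)=\E_K\Big(1+\frac cP\Big)^{-a-1},\qquad f_0(c)=\E_0\Big(1+\frac cP\Big)^{-a},\qquad f_1(c)=\E_1\Big(1+\frac cP\Big)^{-a-1}.$$
These functions are smooth and convex, and they decrease strictly from $1$ to $0$. By \eqref{normal}, $f_0'=-\ell f_1$. In the model space, $\bar f_K=\bar f_0=(1+c)^{-\ell}$ and $\bar f_1=(1+c)^{-\ell-1}$. Consider the two convex combinations
$$\Theta=\frac{Nf_K+\sigma f_0}{a+1},\qquad \Lambda=\frac{Nbf_K+a\sigma f_0}{(a+1)\ell}=\Theta+\kappa(f_0-\Theta),\qquad\text{where }\kappa=1-\frac b\ell\geq0 .$$

Equation \eqref{EL} with $\phi=(1+c/P)^{-a-1}$ reads
$$N(bf_K+cf_K')=(a+1)\ell f_1-\sigma(af_0+cf_0'),$$
that is,
\begin{equation}\label{ODE}
c\,\Theta'=\ell\,(f_1-\Lambda).
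\end{equation}

The function $(P+c)^{-b}=u(1+cu^{1/b})^{-b}$ is a test function with pressure $P+c$. Since $u$ is a minimizer, \eqref{ratio} gives
\begin{equation}\label{minimal}
f_1^{\,\ell}\leq f_K^{N/p}f_0^{\,\sigma}.
\end{equation}
By the AM--GM inequality, $\Theta^{a+1}\geq f_K^Nf_0^\sigma$ and $\Lambda^{(a+1)\ell}\geq f_K^{Nb}f_0^{a\sigma}$. As $1+b=(a+1)/p$, it follows that $f_1^\ell\leq\Theta\Lambda^\ell$. In other words,
\begin{equation}\label{slack}
z:=\Lambda-\Theta^{-1/\ell}f_1\geq0 .
\end{equation}

Because $\mu$ is finite, $f_0\asymp c^{-a}$ and $f_1\asymp c^{-a-1}$ as $c\to\infty$. By \eqref{minimal} and \eqref{algebra}, $f_K$ is then at least a positive multiple of $c^{-(a+1-p)}$. Hence
\begin{equation}\label{infinity}
\Theta(c)>f_0(c)\qquad\text{for all large }c .
\end{equation}

\smallskip
\emph{Step 2: the derivative in $a$.} Integrating \eqref{ODE} gives
\begin{equation}\label{int-ODE}
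\int_0^\infty(\Lambda-f_1)\frac{dc}c=\frac1\ell=\int_0^\infty\big((1+c)^{-\ell}-\bar f_1\big)\frac{dc}c .
\end{equation}
In particular $\int_1^\infty f_K\,dc/c<\infty$, so $\E_K\log P<\infty$. The expectations $\E_0\log P$ and $\E_1\log P$ are finite because $\mu$ is finite. By Frullani's formula,
$$L_i:=\E_i\log P-\bar\E_i\log\bar P=\int_0^\infty(f_i-\bar f_i)\frac{dc}c,\qquad i\in\{K,0,1\}.$$
Thus \eqref{int-ODE} says that $(a+1)\ell L_1=NbL_K+a\sigma L_0$.

For $a'\geq a$ the function $P^{-(a'+1-p)/p}$ is a power of $u$ with exponent at least $1$. It is therefore a test function, and its pressure for the pair $(p,1/a')$ is $P$. Let $F(a')$ be the value of $N\log(Q_{p,1/a'}/\bar Q_{p,1/a'})$ at this function. Then $\log\theta_Y(p,1/a')\leq F(a')$, with equality at $a'=a$.

We differentiate \eqref{ratio}. The terms that come from differentiating the exponents $\ell$ and $\sigma$ cancel by \eqref{normal}. So the right derivative of $F$ at $a$ is
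\begin{equation}\label{Fprime}
F'(a)=-\frac NpL_K+\ell L_1-\sigma L_0=-\frac{NL_K+\sigma L_0}{a+1}=-\int_0^\infty\big(\Theta-(1+c)^{-\ell}\big)\frac{dc}c .
\end{equation}
Write $\Theta=(1+y)^{-\ell}$ and $\lambda=y/c$. The function $\lambda$ is positive and has a finite limit at $c=0$. Integrating by parts in \eqref{Fprime}, and changing the variable to $y$ in the term that comes from $(1+c)^{-\ell}$, we find
\begin{equation}\label{Fprime2}
F'(a)=\int_0^\infty(\log y-\log c)(-\Theta')\,dc=\int_0^\infty(\log\lambda)(-\Theta')\,dc .
\end{equation}

\smallskip
\emph{Step 3: the sign.} By \eqref{slack}, $\Lambda-f_1=z+yf_1$ and $(1+y)(\Lambda-f_1)=z+y\Lambda$. Substituting these two relations in \eqref{ODE} gives, respectively,
$$\lambda f_0'=\Theta'+\frac{\ell z}c,\qquad\qquad \lambda'=\frac{\kappa\lambda(f_0-\Theta)}{c\,\Theta}+\frac z{c^2\Theta}.$$
Consequently,
$$\big(\lambda(f_0-\Theta)\big)'=(\lambda-1)(-\Theta')+\frac{\kappa\lambda(f_0-\Theta)^2}{c\,\Theta}+\frac z{c^2\Theta}\big(f_0-(1-\ell c)\Theta\big).$$
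Since $f_0$ is positive and convex with $f_0'(0)=-\ell$, we have $f_0\geq(1-\ell c)_+\geq(1-\ell c)\Theta$. The last two terms are therefore nonnegative. Using $\log\lambda\leq\lambda-1$ and \eqref{infinity}, we get for all large $C$
$$\int_0^C(\log\lambda)(-\Theta')\,dc\leq\lambda(C)\big(f_0(C)-\Theta(C)\big)<0 .$$
By \eqref{Fprime2}, $F'(a)\leq0$. This proves \eqref{goal-a}, and with it Theorem \ref{thm-mono}(i). \hfill$\square$

\section{Proof of Theorem \ref{thm-mono}: monotonicity in $p$}\label{sec-p}

Again we work on a reduced space $Y$.

\subsection{A sharp Moser iteration}
Let $\eps=-1/k<0$, and let $u$ be a minimizer for $(p,\eps)$ satisfying \eqref{normal}. For integers $j\geq0$ put
$$m_j=\frac{\E_1P^j}{\bar\E_1\bar P^j},\qquad \kappa_j=\frac{\E_KP^j}{\bar\E_K\bar P^j}.$$

\begin{proposition}\label{prop-moser}
We have $m_j\leq1$ and $\kappa_j\leq1$ for all $j$. In particular $P\leq1$.
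\end{proposition}

\begin{proof}
By \eqref{normal}, $m_0=m_1=1$ and $\E_0P^j=m_{j+1}\bar\E_0\bar P^j$. Under $\bar\E_1$, $\bar\E_0$ and $\bar\E_K$, the variable $\bar P$ has the beta distribution with parameters $(k,D)$, $(k+1,D)$ and $(k,D+1)$, respectively. Therefore
$$\bar\E_0\bar P^j=\frac{k+j}k\,\bar\E_K\bar P^j,\qquad \bar\E_1\bar P^j=\frac{k+D+j}{k+D}\,\bar\E_K\bar P^j .$$
Equation \eqref{EL} with $\phi=P^j$ becomes
$$N(|b|+j)\,\kappa_j=(k+N-1)(k+j)\,m_{j+1}-(k-1)(k+D+j)\,m_j .$$
With $\varrho=m_{j+1}/m_j$, this can be written as
\begin{equation}\label{moser-eq}
\frac{\kappa_j}{m_j}=1+A_j(\varrho-1),\qquad A_j=\gamma(k+N-1)\frac{k+j}{k-1+p+pj}.
\end{equation}

Next we test the pair $(p,-1/(k+j))$ with $P^{(k+j-1+p)/p}$. This is a power of $u$ with exponent at least $1$, and its pressure is $P$. By \S\ref{sub-neg}, $\theta_Y(p,-1/(k+j))\geq\theta_Y(p,-1/k)$, and the latter value is attained at $u$. Comparing \eqref{ratio} for the two pairs, and using \eqref{normal} and \eqref{algebra}, we obtain
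\begin{equation}\label{moser-ineq}
\frac{\kappa_j}{m_j}\geq m_j^{-\gamma}\varrho^{B_j},\qquad B_j=\gamma(k+j+N-1).
\end{equation}

Note that $B_j>1$ and $0<A_j<B_j$. Suppose that $m_j\leq1$. Then \eqref{moser-eq}, \eqref{moser-ineq} and Bernoulli's inequality give
$$1+A_j(\varrho-1)\geq\varrho^{B_j}\geq1+B_j(\varrho-1),$$
so $\varrho\leq1$. Hence $m_{j+1}\leq m_j\leq1$, and $\kappa_j\leq m_j\leq1$ by \eqref{moser-eq}. The first assertion follows by induction. Finally, $\E_1P^j\leq1$ for all $j$ forces $P\leq1$.
\end{proof}

\subsection{The case $\eps<0$}\label{sub-p-neg}
We keep the minimizer $u$ and the model pressure $\bar P=(1-r^{p'})_+$. For $1<q\leq p$, the function $P^{(k-1+q)/q}$ is a test function whose pressure for the pair $(q,\eps)$ is $P$. Set
$$F(q)=\log Q_{q,\eps}\big(P^{(k-1+q)/q}\big)-\log Q_{q,\eps}\big(\bar P^{(k-1+q)/q}\big).$$
By Proposition \ref{prop-model}, the subtracted term is at least $\log\bar Q_{q,\eps}$, with equality at $q=p$. Both are smooth functions of $q$ in a neighborhood of $p$, so they differ by $O((p-q)^2)$. Hence
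\begin{equation}\label{envelope}
\frac1N\log\theta_Y(q,\eps)\leq F(q)+o(p-q),\qquad \frac1N\log\theta_Y(p,\eps)=F(p).
\end{equation}

By \eqref{Q-powers}, $F(q)$ is the difference between
$$\frac1q\log\int P^{k-1}|\nabla P|^q\,d\mu+\Big(\frac kN+\frac1{q'}\Big)\log M_1-\frac{k+N-1}N\log M_0$$
and the same expression for $\bar P$. Its left derivative at $p$, possibly $+\infty$, is given by
$$p^2F'(p)=\mathcal H-\bar{\mathcal H},\qquad \mathcal H=\E_K\log\frac{M_1T}K .$$
The number $\mathcal H$ is the relative entropy of the measure defining $\E_K$ with respect to the measure defining $\E_1$. By Proposition \ref{prop-moser},
$$\E_K\log(1-P)=-\sum_{j\geq1}\frac{\E_KP^j}j\geq-\sum_{j\geq1}\frac{\bar\E_K\bar P^j}j=\bar\E_K\log(1-\bar P)>-\infty .$$
Moreover, $\E_1(1-P)=\bar\E_1(1-\bar P)$ because $m_1=1$. The Gibbs variational inequality now gives
$$\mathcal H\geq\E_K\log(1-P)-\log\E_1(1-P)\geq\bar\E_K\log(1-\bar P)-\log\bar\E_1(1-\bar P)=\bar{\mathcal H}.$$
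The last equality holds because $\bar T$ is a multiple of $1-\bar P$.

Thus $F'(p)\geq0$. By \eqref{envelope}, Proposition \ref{prop-compact} and Remark \ref{rem-dini}, the function $p\mapsto\theta_Y(p,\eps)$ is nondecreasing. \hfill$\square$

\subsection{The case $\eps=0$}
Let $p\leq q$. We use, in this order, lower semicontinuity, \S\ref{sub-p-neg} and \S\ref{sub-neg}:
$$\theta_Y(p,0)\leq\liminf_{\eps\uparrow0}\theta_Y(p,\eps)\leq\liminf_{\eps\uparrow0}\theta_Y(q,\eps)\leq\theta_Y(q,0).$$
Together with Proposition \ref{prop-reduction}, this completes the proof of Theorem \ref{thm-mono}. \hfill$\square$

\section{Proof of Theorem \ref{thm-iff}}\label{sec-nec}

The sufficiency of the conditions is contained in Theorem \ref{thm-mono}. For the necessity we consider the energy densities $e_{p,\eps}=|U_{p,\eps}'|^p$. Up to constant factors,
\begin{equation}\label{densities}
e_{p,\eps}(r)=r^{p'}\big(1+\eps r^{p'}\big)_+^{-\frac1\eps-1},\qquad e_{p,0}(r)=r^{p'}e^{-r^{p'}} .
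\end{equation}

\begin{proposition}\label{prop-mixture}
Let $(p,\eps)$ be admissible with $\eps\neq0$ and $\sigma\neq0$. If $(p,\eps)$ implies $(q,\eta)$, then there is a nonzero positive Radon measure $\Pi$ on $(0,\infty)$ such that
\begin{equation}\label{mixture}
e_{q,\eta}(r)=\int_0^\infty e_{p,\eps}(r/\lambda)\,d\Pi(\lambda)\qquad\text{for a.e.\ }r>0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $U=U_{p,\eps}$. Let $\pi$ and $\tilde\pi$ be the probability measures proportional to $e_{p,\eps}\mathfrak m_N$ and $e_{q,\eta}\mathfrak m_N$. Fix $h\in C_c^\infty(0,\infty)$ and put
$$h_*=\inf_{\lambda>0}\int h(\lambda r)\,d\pi(r).$$
For small $\zeta>0$, let $X_\zeta$ be $[0,\infty)$ with the measure $\mathfrak m_N$ and the length element $dr/(1+\zeta h)$. On this space $|\nabla f|=(1+\zeta h)|f'|$ a.e. Testing with $(U_{q,\eta}-\delta)_+$ and letting $\delta\to0$, we get
\begin{equation}\label{upper}
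\frac1N\log\theta_{X_\zeta}(q,\eta)\leq\zeta\int h\,d\tilde\pi+O(\zeta^2).
\end{equation}
We claim that
\begin{equation}\label{lower}
\frac1N\log\theta_{X_\zeta}(p,\eps)\geq\zeta h_*-o(\zeta).
\end{equation}

For small $\zeta$ the function $(1+\zeta h)r^{N-1}$ is increasing, so the intervals $[0,r]$ are isoperimetric in $X_\zeta$. By the P\'olya--Szeg\H o inequality, it is enough to consider nonincreasing functions that are locally absolutely continuous on $(0,\infty)$.

Take $\zeta_j\downarrow0$ and such functions, whose quotients on $X_{\zeta_j}$ exceed the infimum by at most $\zeta_j^2$. After a dilation by $\lambda_j$ and a multiplication, we obtain functions $f_j$ with $\int f_j^s=\int U^s$ and $\int f_j^t=\int U^t$. The $p$-th power of the quotient, divided by $\bar Q_{p,\eps}^p$, equals
\begin{equation}\label{perturbed}
\frac{\int\big(1+\zeta_jh(\lambda_jr)\big)^p|f_j'|^p\,d\mathfrak m_N}{\int|U'|^p\,d\mathfrak m_N}.
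\end{equation}
Comparison with $U$ and Proposition \ref{prop-model} show that $\int|f_j'|^p\to\int|U'|^p$.

We show that $f_j'\to U'$ in $L^p(\mathfrak m_N)$. Along a subsequence, $f_j$ converges locally uniformly on $(0,\infty)$ to some $f$, and $f_j'\to f'$ weakly. Let $s_-<s_+$ be the two exponents $s,t$. We have
$$f_j(r)\leq Cr^{-N/s_-}\quad\text{for }r\geq1,\qquad f_j(r)\leq C+C\Big(\int_r^1\rho^{-\frac{N-1}{p-1}}d\rho\Big)^{1/p'}\quad\text{for }r\leq1 .$$
Since $\sigma\neq0$, we have $s_+<Np/(N-p)$ when $p<N$. Dominated convergence therefore gives $\int f^{s_+}=\int U^{s_+}$. By lower semicontinuity, $\int f^{s_-}\leq\int U^{s_-}$ and $\int|f'|^p\leq\int|U'|^p$. In \eqref{Q-powers} the integral with exponent $s_-$ appears with a positive power, and $Q_{p,\eps}(f)\geq\bar Q_{p,\eps}$. So both inequalities are equalities. Hence $f=U$ by Proposition \ref{prop-model}, and the convergence is strong.

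By Bernoulli's inequality and Proposition \ref{prop-model}, the expression \eqref{perturbed} is now at least $1+p\zeta_j(h_*-o(1))$. This proves \eqref{lower}.

From \eqref{upper}, \eqref{lower} and the assumed implication, $\int h\,d\tilde\pi\geq h_*$. By density this holds for all $h\in C_0(0,\infty)$. Consider the mixtures of the dilates of $\pi$ with respect to positive measures of mass at most $1$. They form a convex set, which is weak-$*$ compact because $\lambda\mapsto\int h(\lambda r)\,d\pi$ belongs to $C_0(0,\infty)$. The minimum of the integral of $h$ over this set is $h_*$. By the Hahn--Banach theorem, $\tilde\pi$ belongs to the set. Passing to densities gives \eqref{mixture}.
\end{proof}

Suppose now that $(p,\eps)$ implies $(q,\eta)$, and assume first that $\eps\neq0$ and $\sigma\neq0$. We compare the two sides of \eqref{mixture} using \eqref{densities}.
\begin{itemize}
\item Restricting $\Pi$ to a compact set of positive measure gives $e_{q,\eta}(r)\geq cr^{p'}$ for small $r$. Hence $q'\leq p'$, that is, $p\leq q$.
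\item If $\eps>0$, the same restriction gives $e_{q,\eta}(r)\geq cr^{-p'/\eps}$ for large $r$. Hence $\eta>0$ and $\eps/p'\leq\eta/q'$.
\item If $\eps<0$ and $\eta<0$, let $[0,R]$ and $[0,\tilde R]$ be the supports of $e_{p,\eps}$ and $e_{q,\eta}$. Then $\Pi$ is carried by $(0,\tilde R/R]$. As $r\uparrow\tilde R$, only the values $\lambda\in(r/R,\tilde R/R]$ contribute to \eqref{mixture}. So $e_{q,\eta}(r)\leq C(\tilde R-r)^{-1/\eps-1}$, and hence $\eps\leq\eta$.
\end{itemize}
For a general admissible $\eps$, Theorem \ref{thm-mono}(i) shows that $(p,\eps')$ also implies $(q,\eta)$ for every $\eps'\in(-1,\eps)$. We apply the three conclusions to $\eps'\neq0$ and let $\eps'\uparrow\eps$. This gives $p\leq q$ in all cases. It gives $\eps\leq\eta$ if $\eps\leq0$. If $\eps>0$, it gives $\eta>0$ and $\eps/p'\leq\eta/q'$, which for $p=q$ means $\eps\leq\eta$. These are the assertions of Theorem \ref{thm-iff}. \hfill$\square$

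\begin{remark}\rm
The argument uses nothing about the second inequality except its radial extremal. The extremals of the Faber--Krahn inequality and of the sharp Nash inequality \cite{CL} have compact support, and their energy densities do not vanish to infinite order at its boundary. By the third item above with $\eps'\uparrow0$, no log-Sobolev inequality with $p>1$ implies either of them with the Euclidean constant.
\end{remark}

\section{Applications: cones and minimal submanifolds}\label{sec-app}

\subsection{Proof of Theorem \ref{thm-app}(i)}
Let $X$ be $E$ with the Euclidean distance and the measure $\omega\,dx$. Put $\theta_0=\omega_N^{-1}\int_{E\cap\{|x|<1\}}\omega$. The image of $\omega\,dx$ under $x\mapsto|x|$ is $\theta_0\mathfrak m_N$. Hence, for every admissible pair,
$$Q_{q,\eta}\big(U_{q,\eta}(|x|)\big)^N=\theta_0\,\bar Q_{q,\eta}^N .$$
By truncation, $\theta_X(q,\eta)\leq\theta_0$, with equality exactly when $U_{q,\eta}(|x|)$ attains the best constant. The assumption is that $\theta_X(p,0)=\theta_0$. Theorem \ref{thm-mono} then gives $\theta_X(q,\eta)\geq\theta_0$ for $q\geq p$ and $\eta\geq0$. \hfill$\square$

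\begin{remark}\rm
The same proof works on metric cones. Dolbeault and Zuniga \cite{DZ} showed that Gaussians are optimal in the $L^2$-log-Sobolev inequality with Caffarelli--Kohn--Nirenberg weights up to the Felli--Schneider curve. Their setting is a cone over a round sphere with a power weight. The radial value of the best constant therefore propagates to all $q\geq2$ and $\eta\geq0$. The corresponding isoperimetric inequality, which covers all exponents, was recently proved by Fan, Li and Zhang \cite{FLZ}.
\end{remark}

\subsection{Proof of Theorem \ref{thm-app}(ii)}
By \cite[Theorem 1.1]{BK-sub}, a complete $n$-dimensional Euclidean submanifold with mean curvature vector $\vec H$ satisfies
$$\int_\Sigma u^2\log u^2\leq\frac n2\log\left(\frac2{\pi en}\int_\Sigma\Big(|\nabla u|^2+\frac14|\vec H|^2u^2\Big)\right)$$
for compactly supported $u$ with $\|u\|_2=1$. Since $\mathcal L_{2,n}=2/(\pi en)$, for $\vec H=0$ this says that $\theta_\Sigma(2,0)\geq1$. Theorem \ref{thm-mono} gives $\theta_\Sigma(q,\eta)\geq1$ for $q\geq2$ and $\eta\geq0$. The reverse inequality follows by concentrating Euclidean test functions at a point of $\Sigma$. \hfill$\square$

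\begin{remark}\rm
We end with the case left open in Theorem \ref{thm-iff}. For $\eps>0$ the moments needed in Proposition \ref{prop-moser} are those of $1/P$. Testing with the corresponding powers of $u$ calls for inequalities with smaller $\eps$, which are stronger than the one assumed, so the iteration is not available. We expect that $(p,\eps)$ implies $(q,\eta)$ whenever $p\leq q$ and $0<\eps/p'\leq\eta/q'$, but we have no proof.
\end{remark}

\end{document}
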